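\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Om}{\overline\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
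\DeclareMathOperator{\pers}{pers}
\DeclareMathOperator{\Leb}{Leb}

\title{Exact minimax risk in\\ weighted persistence intensity regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When persistence diagrams are observed with covariates in $\R^d$, the conditional weighted intensity describes how they change on average. Pegoraro and Beraha found its minimax sup-norm rate for isotropic H\"older smoothness at most one and bounded weighted mass. We determine the minimax risk up to a factor $1+o(1)$, for all smoothness indices $s_Z,s_U>0$ in the covariate and persistence variables, and for diagrams whose mass has only a bounded conditional moment of order $p\in(1,\infty]$. The risk is asymptotic to $C_*(\log n/n)^{1/\gamma}$, where $\gamma=\max(2,p')+d/s_Z+2p'/s_U$ and $p'=p/(p-1)$. The constant $C_*$ is a maximum over the faces of the domain. For the original class with power weights not exceeding the mass bound, it is explicit and is attained on edges. A truncated local polynomial estimator satisfies a finite-sample oracle inequality and attains the rate without knowledge of the smoothness. Adaptation to the smoothness and to $p$ together is impossible.
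\end{abstract}

\noindent\textbf{Keywords:} adaptive estimation; conditional intensity; exact minimax constant; heavy tails; persistence diagram.

\section{Introduction}

A persistence diagram records the scales at which the components, loops and cavities of an object appear and disappear. In many studies each unit supplies a diagram $D_i$ and a covariate $Z_i\in\R^d$, and one wishes to know where in the diagram the covariate has an effect. \citet{PB} formulate this as the estimation of a conditional weighted intensity $\lambda(z,u)$ in supremum norm. Their main theorem bounds the error of a double-kernel estimator when the weighted mass of a diagram is bounded. For H\"older smoothness $s\le1$ it gives the rate $(\log n/n)^{s/(2s+d+2)}$, and they prove a lower bound of the same order.

That result leaves the constant undetermined, does not exploit smoothness above one, and uses bandwidths that depend on $s$. For unbounded mass, their paper proves consistency under further second-moment and tail-bias conditions. Here we find the exact asymptotic risk for every smoothness and every moment order $p>1$. We also prove a Lepski-type adaptation result, which they list as a direction for future work.

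\subsection{Persistence intensities and sharp uniform estimation}

Kernel estimation of persistence intensities began with \citet{chen} and \citet{chazal}. \citet{divol} studied the expected diagram under transport loss. \citet{wu} obtained sup-norm bounds without covariates, for general H\"older smoothness and bounded total persistence. \citet{han} give minimax rates for two-sample testing.

Exact sup-norm constants go back to \citet{korostelev}, for Gaussian regression. \citet{donoho} expressed them through optimal recovery, and \citet{bertin} treated anisotropic classes in Gaussian white noise. Closest to our setting is the univariate density problem of \citet{KN}, whose constant involves the largest density in the class. We use their idea of a least favourable baseline and Donoho's rescaling. Our response is a random measure with unrestricted dependence between its points. The least favourable dependence must therefore also be found, and for $p<2$ it produces a Poisson rather than a Gaussian testing problem.

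Our sharp upper bound builds an estimator from tests between convex sets of laws, a method of \citet{lecam} and \citet{birge}; see \citet{DL} for linear functionals. Two-point Chernoff and Hellinger exponents are used for sharp results on a scalar heavy-tailed mean by \citet{degenne} and \citet{vanparys}.

\subsection{Overview of the results}

For smoothness indices $\mathbf s=(s_Z,s_U)$ and a moment order $p\in(1,\infty]$, put $p'=p/(p-1)$, with $p'=1$ if $p=\infty$, and
\begin{equation}\label{eq:gamma}
q=\max(2,p'),\qquad
\gamma=\gamma(\mathbf s,p)=q+\frac d{s_Z}+\frac{2p'}{s_U},\qquad
\varrho_n=\Bigl(\frac{\log n}{n}\Bigr)^{1/\gamma}.
\end{equation}
Theorem~\ref{thm:oracle} is a finite-sample oracle inequality that gives the rate $\varrho_n$ adaptively in $\mathbf s$, for an unknown design. Theorem~\ref{thm:exact}, the main result, shows that under uniform design the minimax risk is $(C_*+o(1))\varrho_n$ and identifies $C_*$.

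Two features of the answer deserve mention. First, the persistence plane counts for $2p'$ dimensions in \eqref{eq:gamma}, so no finite moment of the mass gives the bounded-mass rate. Second, the boundary affects the constant. For the class of \citet{PB}, the constant is determined by the edges of the covariate cube and the two ends of the diagonal, provided that no single weight exceeds the mass bound (Corollary~\ref{cor:explicit}). Finally, Proposition~\ref{prop:noadapt} shows that no estimator attains $\varrho_n$ for all $(\mathbf s,p)$.

\section{Intensity regression under a moment condition}

\subsection{Weighted persistence measures and the estimand}

Let $\Om=\{u\in\R^2:0\le u_1\le u_2\le L\}$ and $\pers(u)=u_2-u_1$. A diagram $D$ is a locally finite multiset in $\{u\in\Om:\pers(u)>0\}$. Fix a continuous weight $w$ on $\Om$ that vanishes on the diagonal and is positive elsewhere. The weighted measure of $D$ and its mass are
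\[
\mu=\sum_{u\in D}w(u)\delta_u,\qquad |\mu|=\mu(\Om),
\]
where points are counted with multiplicity. We observe $n$ independent copies of $(Z,D)$, with $Z\in\cZ\subset\R^d$ and $d\ge1$. The estimand is the function $\lambda$, assumed to exist and be continuous on $\cZ\times\Om$, such that
\[
\E[\mu(A)\mid Z=z]=\int_A\lambda(z,u)\,du .
\]

\subsection{Assumptions}

\begin{assumption}[Design]\label{ass:design}
The set $\cZ$ is compact, and $\Leb(B(z,r)\cap\cZ)\ge a_0r^d$ for some $a_0>0$, all $z\in\cZ$ and all $r\le1$. The density of $Z$ lies between two positive constants on $\cZ$.
\end{assumption}

\begin{assumption}[Moment of the mass]\label{ass:moment}
For some $p\in(1,\infty]$ and $M>0$, $\E[|\mu|^p\mid Z]\le M^p$ almost surely. For $p=\infty$ this means $|\mu|\le M$ almost surely.
\end{assumption}

Write $s=k+\alpha$ with $k\ge0$ an integer and $0<\alpha\le1$, and let $|f|_s=\sup_{y\ne y'}\norm{D^kf(y)-D^kf(y')}/\norm{y-y'}^\alpha$. For continuous $g(z,u)$ on a product of convex sets, $[g]$ denotes either of the seminorms
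\begin{align}
[g]&=\max\Bigl\{L_Z^{-1}\sup_u|g(\cdot,u)|_{s_Z},\ L_U^{-1}\sup_z|g(z,\cdot)|_{s_U}\Bigr\},&&s_Z,s_U>0,\label{eq:aniso}\\
[g]&=\sup\frac{|g(z,u)-g(z',u')|}{L_H(\norm{z-z'}+\norm{u-u'})^s},&&s_Z=s_U=s\le1,\label{eq:iso}
\end{align}
where $L_Z,L_U,L_H>0$ are fixed. Let $\cX=[0,1]^d\times\Om$. The model $\cP=\cP(\mathbf s,p)$ consists of the laws $P$ under which $Z$ is uniform on $[0,1]^d$, Assumption~\ref{ass:moment} holds, and $[\lambda_P]\le1$ on $\cX$. It is convex. With \eqref{eq:iso} and $p=\infty$, it is the class $\cP_{\rm bm}(s,L_H,M)$ of \citet{PB}.

When $p=\infty$, the largest mass that a diagram can place at $u$ is
\[
m_w(u)=w(u)\lfloor M/w(u)\rfloor .
\]
Set $m_w=M$ on the diagonal. Then $m_w$ is upper semicontinuous, and continuous at diagonal points. The next condition concerns its jumps and is used only in the sharp lower bound for $p=\infty$. Faces are closed and nonempty, and a polytope is one of its own faces.

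\begin{assumption}[Jumps of the local mass bound]\label{ass:jump}
For each face $G$ of $\Om$ and each $u\in G$, there are points $u_j\to u$ in the relative interior of $G$ such that $m_w$ is continuous at $u_j$ and $m_w(u_j)\to m_w(u)$.
\end{assumption}

The map $t\mapsto t\lfloor M/t\rfloor$ is left-continuous, with jumps only at the numbers $M/k$. Hence the assumption holds for every $M$ if $w$ is a nondecreasing function of persistence. For general $w$ it holds unless some $M/k$ is a local minimum value of $w$ on a face, which excludes only countably many $M$.

\subsection{Truncated local polynomial estimator}\label{sec:estimator}

Fix a degree $\ell\ge0$ and $\delta\in(0,1)$, and put $L_{n,\delta}=\log(n/\delta)$. In any dimension, let $\phi(y)$ be the vector of monomials of degree at most $\ell$, multiplied by $\mathbf 1\{\norm y\le1\}$. Given $h=(h_Z,h_U)$, fix a maximal $h_Z$-separated subset of $\cZ$ and a maximal $h_U$-separated subset of $\Om$. Let $z^\circ$ and $u^\circ$ be points of these sets nearest to $z$ and $u$. Write $\phi_z(y)=\phi((y-z^\circ)/h_Z)$ and $\phi_u(v)=\phi((v-u^\circ)/h_U)$. The least-squares weights are
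\begin{align*}
W_i(z)&=\phi_z(z)^\top\Bigl(\sum_{j=1}^n\phi_z(Z_j)\phi_z(Z_j)^\top\Bigr)^{-1}\phi_z(Z_i),\\
\kappa(u,v)&=\phi_u(u)^\top\Bigl(\int_{\Om}\phi_u\phi_u^\top\Bigr)^{-1}\phi_u(v),
\end{align*}
with $W_i(z)=0$ if the matrix is singular. Define
\[
\hl_h(z,u)=\sum_{i=1}^nW_i(z)\,\mathbf 1\{|\mu_i|\le T_h\}\int\kappa(u,v)\,d\mu_i(v),
\qquad T_h=M\Bigl(\frac{nh_Z^d}{L_{n,\delta}}\Bigr)^{1/p}.
\]
This is the usual truncation level for a heavy-tailed mean \citep{bubeck}. It is inactive when $p=\infty$. Let
\[
\xi(h)=\frac{L_{n,\delta}}{nh_Z^dh_U^{2p'}},\qquad r(h)=\xi(h)^{1/q},\qquad
\cH=\bigl\{h\in\{1,\tfrac12,\tfrac14,\dots\}^2:\xi(h)\le c_0\bigr\}.
\]
We select $h$ by a comparison rule in the style of \citet{GL} and \citet{lepski}. For a threshold $\Gamma>0$, let $\widehat h$ minimize $\widehat b(h)+2\Gamma r(h)$ over $\cH$, where
\[
\widehat b(h)=\max_{h'\in\cH}\bigl(\norm{\hl_{h\vee h'}-\hl_{h'}}_\infty-2\Gamma r(h')\bigr)_+
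\]
and $h\vee h'$ is the coordinatewise maximum.

\section{Estimation theory}\label{sec:theory}

\subsection{Finite-sample oracle inequality}

Let $\omega_Z(h_Z)$ be the supremum over $(z,u)$ of the error of best uniform approximation of $\lambda(\cdot,u)$ on $B(z,h_Z)\cap\cZ$ by polynomials of degree at most $\ell$. Balls are closed. Define $\omega_U(h_U)$ likewise, and put $\omega(h)=\omega_Z(h_Z)+\omega_U(h_U)$.

\begin{theorem}[Sup-norm oracle inequality]\label{thm:oracle}
Under Assumptions~\ref{ass:design} and~\ref{ass:moment}, there are $c_0,C>0$, depending only on $\cZ$, $L$, $\ell$ and the constants in those assumptions, with the following property. If $n\ge2$ and $\cH\ne\emptyset$, then with probability at least $1-\delta$, simultaneously for all $\Gamma\ge C(1+\norm\lambda_\infty)^{1/2}$,
\begin{align}
\norm{\hl_h-\lambda}_\infty&\le C\omega(h)+\Gamma r(h)\qquad\text{for all }h\in\cH,\label{eq:fixed}\\
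\norm{\hl_{\widehat h}-\lambda}_\infty&\le C\min_{h\in\cH}\{\omega(h)+\Gamma r(h)\}.\label{eq:oracle}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:oracle}. For $p=\infty$ and $\ell=0$, \eqref{eq:fixed} gives the bound of \citet[Theorem~1]{PB}.

Take $\delta=1/n$. By \eqref{eq:fixed}, the threshold $\Gamma=C(2+\norm{\hl_{h^0}}_\infty)^{1/2}$ with $h_Z^0\asymp h_U^0\asymp1/\log n$ is admissible and bounded for large $n$, uniformly over each class $\cP$. Evaluating \eqref{eq:oracle} at $h_Z^{s_Z}\asymp h_U^{s_U}\asymp\varrho_n$ then gives error $O(\varrho_n)$ with probability at least $1-1/n$, whenever $s_Z,s_U\le\ell+1$. The estimator uses neither $\mathbf s$ nor the H\"older radii.

\subsection{Exact minimax risk}\label{sec:exact}

Let $F=F_Z\times F_U$ be a face of $\cX$, and let $K_F$ be the tangent cone of $\cX$ at a relative interior point of $F$. The constant combines three quantities attached to $F$.

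\paragraph{Number of difficult locations.} Put
\[
e(F)=\frac{\dim F_Z}{s_Z}+\mathbf 1\{p=\infty\}\frac{\dim F_U}{s_U}.
\]
The second term is absent for finite $p$ because, at a given covariate value, only boundedly many regions of the plane can each use a fixed share of the moment $M^p$.

\paragraph{Least favourable noise level.} Let $\cQ$ be the set of laws $Q$ of a single diagram such that $|\mu|$ has $L^p(Q)$ norm at most $M$ and $\E_Q\mu$ has a density $f_Q$ with $[f_Q]\le1$. Here $f_Q$ is regarded as constant in $z$. Define $V_F=\sup_{u\in F_U}V(u)$, where
\[
V(u)=\begin{cases}
M^{p'},&1<p\le2,\\
\sup_{Q\in\cQ}f_Q(u)^{2-p'}\bigl(M^p-\E_Q|\mu|^p\bigr)^{p'-1},&2<p<\infty,\\
m_w(u)\sup_{Q\in\cQ}f_Q(u),&p=\infty.
\end{cases}
\]

\paragraph{Information in a unit perturbation.} For a cone $K=K_F$, let $\cG(K)$ be the set of continuous compactly supported $g$ on $K$ with $g(0)\ge1$ and $[g]\le1$. For $p\ge2$, put
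\begin{equation}\label{eq:Igauss}
I(K)=\inf_{g\in\cG(K)}\frac12\int\norm{g(z,\cdot)}_{L^{2/p'}}^2\,dz .
\end{equation}

For $p<2$ we need one more notion. A \emph{cluster pair} $\ba=(a_+,a_-,m)$ consists of measurable functions on $K\times\N$, with $a_\pm\ge0$ and $\inf m>0$, such that the functions $\bar a_\pm(x)=\sum_km(x,k)a_\pm(x,k)$ are bounded and have bounded support. It describes two hypotheses under which a cluster of mass $m(x,k)$ occurs at $x$ with rates $a_\pm(x,k)$. Its \emph{gap} is $(\bar a_+-\bar a_-)/2$, identified up to null sets. Its \emph{loads}, for $p<\infty$, and its \emph{divergences}, for $0<t<1$, are
\[
\beta_\pm(z)=\int\sum_km^pa_\pm\,du,\qquad
\sD_t(\ba)=\int\sum_k\sd_t(a_+,a_-)\,dx,
\]
where $\sd_t(a,b)=ta+(1-t)b-a^tb^{1-t}$. For $p<2$, put
\begin{equation}\label{eq:Ipoisson}
I(K)=\inf\Bigl\{\sup_{0<t<1}\sD_t(\ba):\ \ba\text{ has gap in }\cG(K)\text{ and }\beta_\pm\le1\Bigr\}.
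\end{equation}

\begin{theorem}[Exact minimax risk]\label{thm:exact}
Let $d\ge1$, $M>0$ and $p\in(1,\infty]$, and use either seminorm \eqref{eq:aniso} or \eqref{eq:iso}. If $p=\infty$, suppose that Assumption~\ref{ass:jump} holds. Then
\[
\lim_{n\to\infty}\varrho_n^{-1}\inf_{\hl}\sup_{P\in\cP}\E_P\norm{\hl-\lambda_P}_\infty
=C_*:=\Bigl(\frac1\gamma\max_F\frac{e(F)V_F}{I(K_F)}\Bigr)^{1/\gamma}\in(0,\infty).
\]
Moreover, $\inf_{\hl}\sup_{P\in\cP}P^{\otimes n}(\norm{\hl-\lambda_P}_\infty\ge c\varrho_n)$ tends to one if $c<C_*$ and to zero if $c>C_*$.
\end{theorem}

The upper bound (Appendix~\ref{app:upper}) reduces each diagram to its local mass and one sampled point, and then tests between convex sets of laws. For finite $p$, a union bound over all locations would lose the constant. We therefore construct tests that are much more reliable at locations that use little of the moment. The lower bound (Appendix~\ref{app:lower}) places nearly optimal cluster pairs along a maximizing face.

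For smoothness at most one, the variational problems can be solved. Let $v_d$ be the volume of the unit ball of $\R^d$, let $g_0(z,u)=(1-L_H(\norm z+\norm u)^s)_+$, and put
\[
I_0=c_p\int_{\R^d}\Bigl(\int_{\R^2}g_0^{q/p'}du\Bigr)^{p'}dz,\qquad
c_p=\begin{cases}1/2,&p\ge2,\\[2pt]
\displaystyle2^{p'}\sup_{0<t<1}\inf_{0\le\rho<1}\frac{\sd_t(1,\rho)}{(1-\rho)^{p'}},&p<2.\end{cases}
\]

\begin{corollary}[Explicit constants]\label{cor:explicit}
Use the seminorm \eqref{eq:iso}.
\begin{enumerate}
\item If $\dim F_Z=j$ and the tangent cone of $\Om$ at $F_U$ has angle $\theta$, then $I(K_F)=2^{j-d}(\theta/2\pi)^{p'}I_0$.
\item If $p\le2$, then $C_*^\gamma=2^{d-1}(8M)^{p'}/(s\gamma I_0)$.
\item If $p=\infty$ and $\norm w_\infty\le M$, then Theorem~\ref{thm:exact} holds without Assumption~\ref{ass:jump}, and
\[
C_*=\left(\frac{2^{d+1}(d+1)(d+2)(d+2+s)}{\pi v_d\,s^2}\,MB\,L_H^{(d+2)/s}\right)^{s/(2s+d+2)},
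\]
where $B=\sup_{Q\in\cQ}\max\{f_Q(0,0),f_Q(L,L)\}$. Let $B_0$ solve $\int_{\Om}(B_0-L_H\norm u^s)_+\,du=M$. Then $B_0/2\le B\le B_0$, and $B=B_0$ if $w=a\pers^\tau$ with $\tau\ge1$.
\end{enumerate}
\end{corollary}

In (iii), the maximum is attained at an edge of the cube times an end of the diagonal. A bump centred there keeps only the fraction $2^{-(d+2)}$ of its squared $L^2$ norm, while the logarithm of the number of available positions falls only by the factor $d+2$. The proof is in Appendix~\ref{app:explicit}.

\subsection{Unknown smoothness and unknown moment order}

The estimator of Theorem~\ref{thm:oracle} uses $p$, and this cannot be avoided.

\begin{proposition}[Failure of joint adaptation]\label{prop:noadapt}
Let $p<\infty$, let $\mathbf s$ and $\mathbf s'$ be arbitrary, and put $\gamma_*=p'+d/s_Z+2p'/s_U$. There is $c>0$ such that, for large $n$,
\[
\inf_{\hl}\sup_{P\in\cP(\mathbf s,\infty)\cup\cP(\mathbf s',p)}
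P^{\otimes n}\bigl(\norm{\hl-\lambda_P}_\infty\ge cn^{-1/\gamma_*}\bigr)\ge\tfrac13 .
\]
\end{proposition}

If $(p-2)s_U<2$ and both entries of $\mathbf s'$ are large, then $\gamma_*$ exceeds both $\gamma(\mathbf s,\infty)$ and $\gamma(\mathbf s',p)$. The union is then harder than either class by a power of $n$. For example, $d=1$, $p=2$, $\mathbf s=(1,1)$ and $\mathbf s'=(2,2)$ give $\gamma_*=7$, against $5$ and $9/2$. The proof, in Appendix~\ref{app:noadapt}, fills a dip in the intensity with clusters too rare to be seen.

\section{Discussion}

The least favourable diagrams put their local mass in one point of high multiplicity. With bounded mass, this affects only the constant. With a finite moment, the cluster mass can grow as the persistence bandwidth shrinks, and the exponent changes.

Some limitations remain. The exact constant is proved for the uniform design, as was the lower bound of \citet{PB}. The estimator attaining it uses the parameters of the class and is not meant for computation; the estimator of Theorem~\ref{thm:oracle} is computable, but we show only that it attains the rate. Outside the explicit cases of Corollary~\ref{cor:explicit}, the constant is given by variational problems that we have not solved in closed form. If Assumption~\ref{ass:jump} fails, $C_*$ is still an upper bound, but we do not claim that it is sharp in general.

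\appendix
\section{Proofs for Section~\ref{sec:theory}}

We use two classical results. The first is Bernstein's inequality: a sum of independent centred variables, bounded by $T$ and with total variance at most $v$, exceeds $C(\sqrt{vy}+Ty)$ in absolute value with probability at most $2e^{-y}$. The second is the minimax theorem of \citet{sion}: infimum and supremum commute for a separately continuous convex--concave function on a product of two convex sets, one of which is compact.

The function $\sd_t(a,b)$ is nonnegative, concave in $t$, and convex and positively homogeneous in $(a,b)$. For $0<\tau\le1/2$,
\begin{equation}\label{eq:dt}
\sd_t(a,b)\le a\vee b,\qquad \tau\sd_t\le\sd_\tau,\qquad
\sd_t(a,b)\le\frac{(a-b)^2}{a+b}\le4\sd_{1/2}(a,b).
\end{equation}
The second inequality follows from concavity, and the last two then follow from $2\sd_{1/2}(a,b)=(\sqrt a-\sqrt b)^2$.

Except in Lemma~\ref{lem:gram} and Appendix~\ref{app:oracle}, a number $\eps>0$ determines
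\[
h_Z=\eps^{1/s_Z},\qquad h_U=\eps^{1/s_U},\qquad g_\eps(z,u)=\eps g(z/h_Z,u/h_U),
\]
and the box $K_\eps(R)=\{(z,u)\in K:\norm z\le Rh_Z,\ \norm u\le Rh_U\}$. Thus $[g_\eps]=[g]$ and $\eps^\gamma=\eps^qh_Z^dh_U^{2p'}$. The positive and negative parts of $g$ are $g^\pm$.

A \emph{cluster of mean mass $m$} at an off-diagonal point $u$ is the point $u$ with a random multiplicity in $\{\lfloor m/w(u)\rfloor,\lceil m/w(u)\rceil\}$ of mean $m/w(u)$. Its mass has mean $m$ and $p$th moment at most $m(m+\norm w_\infty)^{p-1}$. If $m\le m_w(u)$, its mass never exceeds $M$.

\subsection{Auxiliary lemmas}

\begin{lemma}[Gram matrices]\label{lem:gram}
For each $a>0$, the smallest eigenvalue of $\int_E\phi\phi^\top$ is bounded away from zero over all measurable subsets $E$ of the unit ball with volume at least $a$. Consequently $|\kappa(u,v)|\le Ch_U^{-2}\mathbf 1\{\norm{v-u^\circ}\le h_U\}$ for $h_U\le1$.
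\end{lemma}

\begin{proof}
A nonzero polynomial has a null zero set. By compactness, there is $\iota>0$ such that $\{y:\norm y\le1,\ |b^\top\phi(y)|\le\iota\}$ has volume at most $a/2$ for every unit vector $b$. Hence $\int_E(b^\top\phi)^2\ge\iota^2a/2$. Since $\Om$ is a convex body, this applies to the rescaled sets $B(u^\circ,h_U)\cap\Om$.
\end{proof}

\begin{lemma}[H\"older functions]\label{lem:holder}
Let $S=S_Z\times S_U$ be a product of convex bodies, $K$ a cone $K_F$, $C_0>0$ and $0<\eta<1/4$.
\begin{enumerate}
\item $\sup_S|g|\le\frac12[g]+C_S\int_S|g|$.
\item The functions with $|g|\le C_0$ and $[g]\le1$ on $R_ZS_Z\times R_US_U$, where $R_Z,R_U\ge1$, have a common modulus of continuity, independent of $R_Z,R_U$.
\item There are $R$ and a smooth $\chi:\R^{d+2}\to[0,1]$, with $\chi(0)=1-\eta$ and $\chi=0$ on $K\setminus K_1(R/2)$, such that $[\chi g]\le1$ on $K$ whenever $|g|\le C_0$ and $[g]\le1$ on $K_1(R)$. Every sufficiently large $R$ may be used.
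\item Let $f\ge0$ on $\Om$, $[f]\le1$ and $f(u_0)>0$. There is $f_0$ with $0\le f_0\le(1-\eta)f$, $f_0(u_0)=(1-2\eta)f(u_0)$ and $[f_0]\le1-\eta$, which is a polynomial of degree less than $s_U$ near $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each factor, construct the kernel $\kappa$ with degree $\ell\ge s_Z\vee s_U$ and bandwidth $h$. It reproduces polynomials. By Lemma~\ref{lem:gram} and Taylor's formula, applying both kernels changes $g$ by at most $C(h^{s_Z}+h^{s_U})[g]$ and gives a function bounded by $C_h\int_S|g|$. Fix $h$ small.

(ii) Work in one of the two variables, with $s=k+\alpha$. Every point of the dilated body lies in a translate of the original body contained in it. On that translate, the Taylor polynomial of degree $k$ at the point is uniformly bounded, and hence so are its coefficients. Thus the derivatives of order at most $k$ are uniformly bounded, which gives the claim.

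(iii) Take $\chi=(1-\eta)\chi_1(\cdot/R)$ for a fixed smooth cutoff $\chi_1$. In either variable, $D^k(\chi g)=\chi D^kg+H$. By the derivative bounds in (ii), $H$ has supremum and Lipschitz constant $O(1/R)$. The $\alpha$-H\"older constant of $\chi D^kg$ is at most $1-\eta$ times that of $D^kg$, plus $O(R^{-\alpha})$. For \eqref{eq:iso}, use $[\chi g]\le1-\eta+C_0[\chi]$.

(iv) Translate $u_0$ to the origin and write $s_U=k+\alpha$. Write $f=f_1+f_2$, where $f_1$ is the Taylor polynomial of degree $k$, so that $\norm{D^jf_2(u)}\le C\norm u^{s_U-j}$ for $j\le k$. Let $\psi(u)=\psi_1(R^{-1}\log\norm u)$, where $\psi_1$ increases smoothly from $0$ on $(-\infty,-2]$ to $1$ on $[-1,\infty)$. Then $\norm{D^j\psi(u)}\le CR^{-1}\norm u^{-j}$ for $1\le j\le k+1$. Hence $D^k(\psi f_2)=\psi D^kf_2+H$, with
\[
\norm{H(u)}\le CR^{-1}\norm u^\alpha,\qquad\norm{DH(u)}\le CR^{-1}\norm u^{\alpha-1}.
\]
Let $0<\norm u\le\norm{u'}$. Using the first bound when $\norm{u-u'}\ge\norm{u'}/2$ and the second otherwise, we get $\norm{H(u)-H(u')}\le CR^{-1}\norm{u-u'}^\alpha$. Also,
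\[
|\psi(u)-\psi(u')|\,\norm{D^kf_2(u)}\le\frac CR\log\Bigl(1+\frac{\norm{u-u'}}{\norm u}\Bigr)\norm u^\alpha\le\frac{C'}R\norm{u-u'}^\alpha .
\]
So $\tilde f=f_1+\psi f_2$ satisfies $[\tilde f]\le1+C/R$. It equals $f_1$ near the origin and $f$ outside $B(0,e^{-R})$, and $\tilde f/f\to1$ uniformly on that ball as $R\to\infty$. Take $f_0=(1-2\eta)\tilde f$ with $R$ large.
\end{proof}

By (i) and (ii), the intensities in $\cP$ and in $\cQ$ are uniformly bounded and equicontinuous. Therefore $V$ is bounded and upper semicontinuous, and it is continuous if $p<\infty$. It is positive where $0<w<M$, because a small smooth intensity supported there is realized by a rare cluster of mean mass $M/2\le m_w$.

Define the \emph{size} of a cluster pair as follows, with essential suprema throughout. Let $b=\max_\pm\sup\bar a_\pm$. For $p<\infty$ let $\beta=\max_\pm\sup\beta_\pm$, and for $p=\infty$ let $\beta$ be the supremum of $m$ on $\{a_++a_->0\}$. The size is
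\[
\mathsf v(b,\beta)=b^{(2-p')_+}\beta^{p'-1}\quad(p<\infty),\qquad\mathsf v(b,\beta)=b\beta\quad(p=\infty).
\]

\begin{lemma}[Information in a cluster pair]\label{lem:info}
Let $K=K_F$ and $0<\eta<1$.
\begin{enumerate}
\item $0<I(K)<\infty$.
\item There is $t\in(0,1)$ such that, for all $\eps,v>0$, every pair of size at most $v$ with gap $g_\eps$, $g\in\cG(K)$, satisfies $\sD_t\ge(1-\eta)I(K)\eps^\gamma/v$.
\item Given $b,\beta>0$, there are $g\in\cG(K)$ and $R,C$ such that, for small $\eps$, some pair supported in $K_\eps(R)$ has gap $g_\eps$ and satisfies
\[
\bar a_\pm\le b,\qquad C^{-1}a_-\le a_+\le Ca_-,\qquad
\sup_t\sD_t\le(1+\eta)I(K)\eps^\gamma/\mathsf v(b,\beta).
\]
If $p<\infty$, then $\beta_\pm\le\beta$ and $\inf m\to\infty$ as $\eps\to0$. If $p=\infty$, then $m=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:holder}(i), $\int_S|g|$ is bounded below over $\cG(K)$, where $S=K_1(1)$.

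\emph{The case $p\ge2$.} Part (i) follows from H\"older's inequality, since $2/p'\ge1$. For (ii), take $t=1/2$ and put
\[
J(x)=\sum_k\sd_{1/2}(a_+,a_-),\qquad H(x)=\sum_km^2\,\frac{a_++a_-}2 .
\]
Writing $a_+-a_-=(\sqrt{a_+}-\sqrt{a_-})(\sqrt{a_+}+\sqrt{a_-})$ and applying Cauchy--Schwarz gives $g_\eps^2\le2JH$. For $p<\infty$, H\"older's inequality gives $H\le b^{2-p'}(\sum_km^p(a_++a_-)/2)^{p'-1}$, so $\norm{H(z,\cdot)}_{p-1}\le v$. For $p=\infty$ the last bound is immediate. Since $p'=1+1/(p-1)$,
\[
\norm{g_\eps(z,\cdot)}_{2/p'}^2\le2\norm{J(z,\cdot)}_1\norm{H(z,\cdot)}_{p-1}\le2v\norm{J(z,\cdot)}_1 .
\]
Integration in $z$ gives $I(K)\eps^\gamma\le v\sD_{1/2}$.

For (iii), take a nearly optimal $g$ in \eqref{eq:Igauss}, supported in $K_1(R)$. Use a single index $k$, and let $a_\pm=(b'\pm g_\eps)/m$ on $K_\eps(R)$, with $b'<b$ close to $b$. Taylor expansion gives
\[
\sup_t\sD_t\le\frac{1+o(1)}{2b'}\int\frac{g_\eps^2}m .
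\]
For $p=\infty$ take $m=\beta$. For $p<\infty$, put $\tilde g=|g|+\iota$ on $K_1(R)$, and take $m=c(z)\tilde g_\eps^{2/p}$ with $c(z)$ determined by $b\int m^{p-1}du=\beta$. Then $m\asymp h_U^{-2(p'-1)}$ and $\int g_\eps^2/m\,du\le(b/\beta)^{p'-1}\norm{\tilde g_\eps(z,\cdot)}_{2/p'}^2$. Choose $\iota>0$ small.

\emph{The case $p<2$.} The pair $a_\pm=2g^\pm/m$, with $m$ a small constant, shows that $I(K)<\infty$. For any pair in \eqref{eq:Ipoisson}, H\"older's inequality, $p'>2$ and \eqref{eq:dt} give
\[
2\int_S|g|\le\Bigl(\int_S\sum_km^p(a_++a_-)\Bigr)^{1/p}
\Bigl(\int\sum_k\frac{|a_+-a_-|^{p'}}{(a_++a_-)^{p'-1}}\Bigr)^{1/p'}\le C\sD_{1/2}^{1/p'}.
\]
This proves (i).

Two pairs can be mixed by multiplying their rates by the mixing weights and placing them on disjoint sets of indices. Gaps, loads and divergences are affine under this operation. Thus the functions $t\mapsto\sD_t(\ba)$ arising in \eqref{eq:Ipoisson}, extended continuously to $[0,1]$, form a convex set of nonnegative concave functions. The minimax theorem gives
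\begin{equation}\label{eq:swap}
I(K)=\sup_{0<t<1}\inf_{\ba}\sD_t(\ba).
\end{equation}
The endpoints may be omitted because $\sD_{(1-\iota)t+\iota/2}\ge(1-\iota)\sD_t$.

Now let $T=(\beta/(\eps h_U^2))^{p'-1}$. Replace $(a_\pm,m)$ by $(\eps a_\pm/T,Tm)$, evaluated at $(z/h_Z,u/h_U,k)$. This bijection between pairs sends the gap $g$ to $g_\eps$, multiplies the loads by $\beta$, and multiplies $\sD_t$ by $\eps^\gamma/\beta^{p'-1}$. Together with \eqref{eq:swap}, it proves (ii).

For (iii), take a nearly optimal pair in \eqref{eq:Ipoisson} and add $\iota(a_++a_-)$ to both rates. The gap is unchanged, the ratio of the rates becomes bounded, and the loads are at most $1+2\iota$. By subadditivity, $\sD_t$ does not increase. Rescale with $\beta/(1+2\iota)$ in place of $\beta$. Then $T\to\infty$ and $\bar a_\pm=O(\eps)$, and it remains to take $\iota$ small.
\end{proof}

In particular, $0<C_*<\infty$. The two parts of the next lemma are classical; see \citet{lecam} and \citet{chernoff}. We include their proofs.

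\begin{lemma}[Testing bounds]\label{lem:test}
All densities below are probability densities with respect to one $\sigma$-finite measure.
\begin{enumerate}
\item Let $\mathcal A_\pm$ be convex sets of densities such that $\int\sd_t(r_+,r_-)\ge\Delta$ for all $r_\pm\in\mathcal A_\pm$. If $ty_++(1-t)y_-\le n\Delta$, some randomized test based on $n$ observations has error probability at most $e^{-y_\pm}$ on $\mathcal A_\pm$.
\item Suppose that $A^{-1}r_-\le r_+\le Ar_-$, and let $\mathsf C=-\log\min_t\int r_+^tr_-^{1-t}$. Then $\int r_+^{\otimes n}\wedge r_-^{\otimes n}\ge\exp(-n\mathsf C-C_A\sqrt{n\mathsf C})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypothesis says that $\int r_+^tr_-^{1-t}\le1-\Delta$. Let $R_\pm$ be finite mixtures of $n$-fold products from $\mathcal A_\pm$. The conditional density of each coordinate given the preceding ones lies in $\mathcal A_\pm$, so induction gives $\int R_+^tR_-^{1-t}\le e^{-n\Delta}$. Tests form a weak-$*$ compact convex set. By the minimax theorem, for some test the worst sum of the two errors, weighted by $e^{y_\pm}$, equals
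\[
\sup_{R_\pm}\int(e^{y_+}R_+)\wedge(e^{y_-}R_-)\le e^{ty_++(1-t)y_--n\Delta}\le1 .
\]
(ii) Assume $r_+\ne r_-$, so that the minimizing $t$ is interior. Under the density proportional to $r_+^tr_-^{1-t}$, the variable $\log(r_+/r_-)$ has mean zero. Its second moment is at most a constant, depending on $A$, times $\int\sd_{1/2}(r_+,r_-)\le\mathsf C$. If $S$ is the sum of $n$ independent copies, the integral in question is at least $e^{-n\mathsf C}\E e^{-|S|}\ge\exp(-n\mathsf C-\sqrt{\E S^2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

Take $c_0\le1/2$. The number of bandwidths in $\cH$, centres and monomials is polynomial in $n$, so the union bounds below need only $y\le CL_{n,\delta}$ in Bernstein's inequality. Write $N=nh_Z^d\ge L_{n,\delta}/c_0$.

\emph{Design and bias.} By Lemma~\ref{lem:gram}, the expected covariate Gram matrix has eigenvalues between $cN$ and $CN$. With probability at least $1-\delta/2$, all its entries deviate by at most $C\sqrt{c_0}\,N$, for all centres and bandwidths. Fix $c_0$ small and condition on covariates for which this holds. Each ball $B(z^\circ,h_Z)$ then contains at most $CN$ covariates, and the inverse Gram matrix has norm at most $C/N$. The operators
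\[
\Pi^Z_{h_Z}g(z,u)=\sum_iW_i(z)g(Z_i,u),\qquad\Pi^U_{h_U}g(z,u)=\int\kappa(u,v)g(z,v)\,dv
\]
commute, have bounded sup-norms, and reproduce polynomials. Hence $\norm{\Pi^Z_{h_Z}\lambda-\lambda}_\infty\le C\omega_Z(h_Z)$, and likewise in $u$. For $\lambda_h=\Pi^Z_{h_Z}\Pi^U_{h_U}\lambda$ we obtain
\begin{equation}\label{eq:bias}
\norm{\lambda_h-\lambda}_\infty\le C\omega(h),\qquad\norm{\lambda_{h\vee h'}-\lambda_{h'}}_\infty\le C\omega(h).
\end{equation}
For the second bound, change one bandwidth at a time. Each change is either trivial or between two bandwidths no larger than the corresponding coordinate of $h$.

\emph{Stochastic error.} Fix centres, and coordinates $\varphi$ of $\phi_z$ and $\psi$ of $\phi_u$. Consider
\begin{equation}\label{eq:coef}
\sum_i\varphi(Z_i)\Bigl\{\mathbf 1\{|\mu_i|\le T_h\}\int\psi\,d\mu_i-\int\psi(v)\lambda(Z_i,v)\,dv\Bigr\}.
\end{equation}
At most $CN$ terms are nonzero. For $p<\infty$ the mean of each is at most $M^pT_h^{1-p}=T_hL_{n,\delta}/N$ in absolute value, and for $p=\infty$ it is zero. Let $Y=\mu(B(u^\circ,h_U))$. For $p\ge2$, interpolation between the first and $p$th moments bounds the variance of a term by
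\[
\E[Y^2\mid Z]\le(\pi\norm\lambda_\infty h_U^2)^{2-p'}M^{p'}.
\]
For $p<2$ the variance is at most $M^pT_h^{2-p}=T_h^2L_{n,\delta}/N$. Denote the relevant bound by $v$. With conditional probability at least $1-\delta/2$, all sums \eqref{eq:coef} are at most $C(\sqrt{NvL_{n,\delta}}+T_hL_{n,\delta})$ in absolute value.

The difference $\hl_h-\lambda_h$ is a combination of boundedly many such sums, with coefficients at most $C/(Nh_U^2)$. Now $T_hL_{n,\delta}/(Nh_U^2)=M\xi(h)^{1/p'}\le Mr(h)$. The square-root term contributes the same amount if $p<2$, and at most $C(1+\norm\lambda_\infty)^{1/2}\xi(h)^{1/2}$ if $p\ge2$. Thus $\norm{\hl_h-\lambda_h}_\infty\le\Gamma r(h)$ for all $h\in\cH$, which proves \eqref{eq:fixed}.

\emph{Selection.} Since $r(h\vee h')\le r(h')$, \eqref{eq:bias} gives $\widehat b(h)\le C\omega(h)$. Passing through $\hl_{h\vee\widehat h}$,
\[
\norm{\hl_{\widehat h}-\hl_h}_\infty\le\widehat b(h)+2\Gamma r(\widehat h)+\widehat b(\widehat h)+2\Gamma r(h)\le2\widehat b(h)+4\Gamma r(h).
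\]
Combining this with \eqref{eq:fixed} proves \eqref{eq:oracle}.\qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:exact}}\label{app:upper}

Fix $c>C_*$. Put $\eps=c\varrho_n$ and $\Lambda=\log(1/\eps)$, so that $n\eps^\gamma\sim\gamma c^\gamma\Lambda$. Choose $\eta\in(0,1/4)$, as small as we wish, such that
\begin{equation}\label{eq:eta}
(1-\eta)^{\gamma+5}\frac{\gamma c^\gamma I(K_F)}{V_F+2\eta}>e(F)+3\eta\qquad\text{for every }F.
\end{equation}
Constants may depend on $c$ and $\eta$. All $o(1)$ terms are uniform over laws and locations.

\emph{Step 1: localization and a grid.}
Apply \eqref{eq:fixed}, with $\delta=1/n$, to the first $\lfloor\eta n\rfloor$ observations. Replace the resulting estimate by the nearest element $\lambda^0$ of a finite $\eps$-net of $\{\lambda_P:P\in\cP\}$. With probability at least $1-1/n$, the true law lies in the convex set
\[
\cP^0=\{P\in\cP:\norm{\lambda_P-\lambda^0}_\infty\le C_0\eps\}.
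\]
Condition on $\lambda^0$ and use the remaining $n'\ge(1-\eta)n$ observations.

For $P_\pm\in\cP^0$ with intensities $\lambda_\pm$, the function $G=(\lambda_+-\lambda_-)/2$ satisfies $|G|\le C_0\eps$ and $[G]\le1$. By Lemma~\ref{lem:holder}(ii), there is $\zeta>0$ such that $G$ changes by at most $\eta\eps$ when $z$ moves by at most $\zeta h_Z$ and $u$ by at most $\zeta h_U$. Our grid is the product of a maximal $\zeta h_Z$-separated subset of the cube and a maximal $\zeta h_U$-separated subset of $\Om$.

Take $R$ and $\chi$ from Lemma~\ref{lem:holder}(iii), valid for all faces. For a grid point $x=(z,u)$, let $F_Z$ be the intersection of the facets of the cube within distance $Rh_Z$ of $z$. Let $F_U$ be the intersection of the sides of $\Om$ whose lines are within distance $Rh_U$ of $u$. An empty family gives the whole cube or triangle. For large $n$, $F=F_Z\times F_U$ is a face and
\[
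A_x=A_Z\times A_U:=x+(K_F)_\eps(R)\subset\cX .
\]
Indeed, the cone preserves the constraints defining $F$, and the other constraints have enough slack. The points $z$ and $u$ are within $O(h_Z)$ and $O(h_U)$ of $F_Z$ and $F_U$. Hence a given face is assigned $O(h_Z^{-\dim F_Z})$ values of $z$ and $O(h_U^{-\dim F_U})$ values of $u$.

\emph{Step 2: reduction to cluster pairs.}
Fix $x$ and put $Y=\mu(A_U)$. If $Z\in A_Z$ and $Y>0$, let $k=\lceil nY\rceil$, draw $U$ from $\mu|_{A_U}/Y$, and record $(Z,U,k)$ with probability $nY/k$. In all other cases record a null symbol. The law of the record is affine in $P$. On $A_x\times\N$ it has a density $a_P$, and with $m=k/n$,
\[
\sum_kma_P=\lambda_P,\qquad
\int\sum_km^pa_P(z',v,k)\,dv\le\E_P[Y^p\mid Z=z']+o(1)\quad(p<\infty).
\]
Thus two laws $P_\pm\in\cP^0$ define a cluster pair $\ba$ on $A_x$ with gap $G$. We claim that
\begin{equation}\label{eq:size}
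\text{the size of $\ba$ is at most $V_F+\eta$ for large $n$.}
\end{equation}

For $p\le2$ this is immediate. Otherwise, fix one of the two laws. For almost every $z'\in A_Z$, its conditional law $Q$ belongs to $\cQ$. By equicontinuity and the definition of $\cP^0$, $b\le f_Q(v)+o(1)$ for all $v\in A_U$.

Suppose that $2<p<\infty$. Modify $Q$ by deleting the points in $A_U$ and independently adding at most one cluster of mean mass $1$, located with subprobability density $f_Q\mathbf 1_{A_U}$. The new law $Q'$ has the same intensity. The added mass has $L^p$ norm $o(1)$, so
\[
\E_{Q'}|\mu|^p\le\E_Q(|\mu|-Y)^p+o(1)\le M^p-\E_QY^p+o(1).
\]
Either $\E_QY^p$ is at most this $o(1)$ term or $Q'\in\cQ$. In both cases $f_Q(u)^{2-p'}(\E_QY^p)^{p'-1}\le V(u)+o(1)$.

Suppose that $p=\infty$. Then $Y\le\sup_{A_U}m_w$. This is clear if $A_U$ meets the diagonal. If it does not, the diagram has a finite number $j$ of points in the compact convex set $A_U$. Their average weight is $w(v)$ for some $v\in A_U$, and $Y=jw(v)\le M$ implies $Y\le m_w(v)$.

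In each case the size is at most $\sup_{A_U}V+o(1)$. Upper semicontinuity of $V$ now gives \eqref{eq:size}.

\emph{Step 3: a divergence bound.}
Suppose that $G(x)\ge\eps$, and let $\ba'$ be any pair on $A_x$ with gap $G$ and size at most $V_F+2\eta$. Translate $x$ to the origin and multiply both rates by $\chi(z/h_Z,u/h_U)$. Neither the size nor the divergences increase, and the new gap is $g_{(1-\eta)\eps}$ for some $g\in\cG(K_F)$. Let $t_F$ be given by Lemma~\ref{lem:info}(ii). By \eqref{eq:eta}, for large $n$,
\begin{equation}\label{eq:div}
\sD_{t_F}(\ba')\ge(1-\eta)^{\gamma+1}\frac{I(K_F)\eps^\gamma}{V_F+2\eta}\ge\frac{\Delta_F}{(1-\eta)^2},
\qquad\Delta_F:=\frac{(e(F)+3\eta)\Lambda}{n'}\asymp\eps^\gamma .
\end{equation}
In particular, $\sD_{t_F}(\ba)\ge\Delta_F$.

\emph{Step 4: locations that use little of the moment.}
Let $p<\infty$. Call $P$ \emph{light at $x$} if $\E_P[Y^p\mid Z\in A_Z]\le\theta$, and \emph{heavy at $x$} otherwise. Both conditions define convex sets. Put $e_*=d/s_Z+2/s_U+1$, $\tau=\eta/(2e_*)$ and $J=\tau^{-1/\tau}$. We show that, for a small constant $\theta>0$ and $G(x)\ge\eps$,
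\begin{equation}\label{eq:light}
\begin{aligned}
\sD_\tau(\ba)&\ge\Delta_F&&\text{if $P_+$ is light},\\
\sD_{1-\tau}(\ba)&\ge\Delta_F&&\text{if $P_-$ is light},\\
\sD_{t_F}(\ba)&\ge\Delta_F/\tau&&\text{if both are light}.
\end{aligned}
\end{equation}

Suppose that $P_+$ is light. On $\{a_-\le Ja_+\}$, replace $(a_\pm,m)$ by $(\tau a_\pm,m/\tau)$, which preserves $\bar a_\pm$. On this set the new integrand of $\sD_{t_F}$ is $\tau\sd_{t_F}(a_+,a_-)\le\sd_\tau(a_+,a_-)$. On its complement,
\[
\sd_\tau(a_+,a_-)\ge(1-\tau-J^{-\tau})a_-=(1-2\tau)a_-\ge(1-\eta)\sd_{t_F}(a_+,a_-).
\]
The modified pair therefore has $\sD_{t_F}\le\sD_\tau(\ba)/(1-\eta)$. Its loads at $z'$ have increased by at most $\tau^{1-p}J\beta_+(z')$.

By Markov's inequality, the set of $z'$ with $\beta_+(z')>\sqrt\theta$ has volume at most $C\sqrt\theta\,h_Z^d$. Above that set, replace the pair by one with a single index:
\[
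\begin{array}{lll}
a_\pm=(\iota\pm G)/m,&m=h_U^{-2(p'-1)},&\text{if }p\ge2,\\[2pt]
a_\pm=2G^\pm/m,&m=\iota(\eps h_U^2)^{1-p'},&\text{if }p<2.
\end{array}
\]
The gap is still $G$. For these $z'$, the functions $\bar a_\pm$ and the loads are as small as we wish when $\iota$ is small and $n$ is large. By \eqref{eq:dt} and $|G|\le C_0\eps$, their contribution to $\sD_{t_F}$ is at most $C_\iota\sqrt\theta\,\eps^\gamma$.

The function $\mathsf v$ is uniformly continuous on bounded sets. Choose first $\iota$ and then $\theta$ small. By \eqref{eq:size}, the final pair $\ba'$ has size at most $V_F+2\eta$, and
\[
\sD_{t_F}(\ba')\le\sD_\tau(\ba)/(1-\eta)+\eta\Delta_F .
\]
With \eqref{eq:div}, this proves the first line of \eqref{eq:light}. The second follows in the same way, with the roles of $a_+$ and $a_-$ exchanged. If both laws are light, make the replacement $(\tau a_\pm,m/\tau)$ everywhere, and treat the set $\{\beta_+\vee\beta_->\sqrt\theta\}$ as before. Then $\sD_{t_F}(\ba')\le\tau\sD_{t_F}(\ba)+\eta\Delta_F$, which proves the third line.

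The sets $A_U$ have bounded overlap, so $\sum_u\mu(A_U)^p\le C|\mu|^p$, the sum being over the grid in $\Om$. For each grid value $z$, a given law is therefore heavy at no more than $CM^p/\theta$ values of $u$. When $p=\infty$, call every law heavy everywhere. For all $p$, a given law is then heavy at $O(\eps^{-e(F)})$ of the grid points assigned to $F$.

\emph{Step 5: the estimator.}
At each grid point $x$, partition $\cP^0$ into boundedly many convex cells, according to whether $P$ is light or heavy and to which interval of length $\eta\eps$ contains $\lambda_P(x)$. Assign the level $y=e_*\Lambda$ to light cells and $y=(e(F)+\eta)\Lambda$ to heavy cells.

Consider two cells whose intervals are at least $2\eps$ apart. The divergence between the laws of the records is at least $\sD_t(\ba)$, since the null symbol contributes a nonnegative term. By \eqref{eq:div}, \eqref{eq:light} and $\tau e_*\le\eta$, Lemma~\ref{lem:test}(i) applies for each combination of types. It provides a test between the two cells whose error on each is at most $e^{-y}$. Run all these tests.

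Retain a law if, at every grid point, its cell wins all its tests. There are $O(\eps^{1-e_*})$ grid points. A true law in $\cP^0$ therefore fails to be retained with probability at most
\[
C\sum_F\eps^{-e(F)}\eps^{e(F)+\eta}+C\eps^{1-e_*}\eps^{e_*}=o(1).
\]
The intensities of two retained laws differ by at most $2(1+\eta)\eps$ on the grid, and hence by at most $2(1+2\eta)\eps$ on $\cX$. Let $\hl$ be the midpoint of their pointwise supremum and infimum, or $\lambda^0$ if no law is retained.

The error is at most $(1+2\eta)\eps$ with probability $1-o(1)$. It is at most $2C_0\eps$ with probability at least $1-1/n$, and it is always bounded. The estimator takes finitely many values, so it is measurable. Its pointwise median over the auxiliary randomness is a nonrandomized estimator with the same three properties. Letting $\eta\downarrow0$ and $c\downarrow C_*$ proves both upper bounds.\qed

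\subsection{Proof of the lower bound in Theorem~\ref{thm:exact}}\label{app:lower}

Fix $0<c<C_*$ and a maximizing face $F$, so that $\gamma c^\gamma I(K_F)<e(F)V_F$. Again put $\eps=c\varrho_n$ and $\Lambda=\log(1/\eps)$.

\emph{Step 1: a baseline.}
We choose $u_0$ in the relative interior of $F_U$, a law $Q\in\cQ$ with $f_Q(u_0)>0$, and numbers $\beta>0$ and $\eta\in(0,1/4)$. For $p<\infty$ we require $\beta<M^p-\E_Q|\mu|^p$, and for $p=\infty$ we require $m_w\ge\beta$ near $u_0$. With $b=(1-3\eta)f_Q(u_0)$, they can be chosen so that
\begin{equation}\label{eq:choice}
(1+\eta)\gamma c^\gamma I(K_F)/\mathsf v(b,\beta)<(1-\eta)e(F).
\end{equation}
For $2<p<\infty$ this follows from the definition and continuity of $V$. For $p=\infty$ it follows from Assumption~\ref{ass:jump} and the continuity of $\sup_Qf_Q$. For $p\le2$, let $Q$ produce, with small probability, one cluster of mean mass $1$ at a uniform location, and take $\beta$ close to $M^p$.

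Let $f_0$ be obtained from $f_Q$ by Lemma~\ref{lem:holder}(iv). Choose $\rho>0$ such that on $B(u_0,3\rho)\cap\Om$ the function $f_0$ is the polynomial of that lemma, $f_0\ge b$, and $m_w\ge\beta$ if $p=\infty$. Take $g$, $R$ and the pair $\ba$ from Lemma~\ref{lem:info}(iii).

\emph{Step 2: the hypotheses.}
Choose centres $x_1,\dots,x_N$ forming a product set. Their $z$-coordinates are $h_Z\log n$-separated and lie in a fixed compact subset of the relative interior of $F_Z$. If $p<\infty$, their only $u$-coordinate is $u_0$. If $p=\infty$, their $u$-coordinates are $h_U\log n$-separated and lie in a fixed compact subset of the relative interior of $F_U$, within distance $\rho$ of $u_0$. We may arrange that $\log N\sim e(F)\Lambda$. For large $n$, the boxes $A_j=x_j+(K_F)_\eps(R)$ are disjoint and $A_j\subset\cX\subset x_j+K_F$. For $\sigma\in\{+,-\}^N$ and $x=(z,u)$, let
\[
\lambda_\sigma(x)=f_0(u)+\sum_j\sigma_jg_\eps(x-x_j).
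\]

The sum of the bumps has seminorm at most one. Indeed, a difference quotient involving at most one box is controlled by $[g_\eps]\le1$. One involving two boxes is $O((\log n)^{-\alpha})$, because the top-order derivative is $O(h^\alpha)$ and the points are at least $\frac12h\log n$ apart. Here $h$ and $\alpha$ refer to the variable concerned.

Adding $f_0$ does not change a difference quotient if both $u$-coordinates lie in $B(u_0,3\rho)$, or if they are equal. In every other case, either neither point lies in a box or the $u$-coordinates are at least $\rho$ apart. The bumps then contribute $o(1)$ and $f_0$ contributes at most $1-\eta$. Thus $[\lambda_\sigma]\le1$.

\emph{Step 3: realization by diagrams.}
Put $\vartheta=h_U^2\log n$. Given $Z=z$, draw a label. Each $j$ such that $z$ lies in the covariate projection of $A_j$ has probability $\vartheta$, and the label $0$ has the remaining probability $\vartheta_0(z)\ge1-C/\log n$. Note that $\pi_\pm(z):=\int\sum_ka_\pm\,du\le Ch_U^2=o(\vartheta)$.

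Given a label $j\ge1$, draw $(u,k)$ with subprobability density $a_{\sigma_j}(x-x_j,k)/\vartheta$ and output a cluster of mean mass $m(x-x_j,k)$ at $u$. With the remaining probability, output the empty diagram. Given the label $0$, draw a diagram from $Q$ and keep each of its points $u$ independently with probability
\[
\frac{f_0(u)-\frac12\sum_j(\bar a_++\bar a_-)(x-x_j)}{\vartheta_0(z)f_Q(u)}\in[0,1].
\]
The resulting law $P_\sigma$ has intensity $\lambda_\sigma$. If $p=\infty$, its mass is at most $M$, because $m=\beta\le m_w$ on the boxes. If $p<\infty$, at most one box lies above each $z$, so the conditional moment is at most $\E_Q|\mu|^p+(1+o(1))\beta\le M^p$. Hence $P_\sigma\in\cP$.

\emph{Step 4: recovering the signs.}
Give $\sigma$ the uniform prior, and reveal the labels and the marks $(u,k)$; this can only help an estimator. The law of the labels, and that of the observations labelled $0$, do not depend on $\sigma$. Each label $j\ge1$ has the same probability $\nu\asymp\vartheta h_Z^d$, and $\eps^\gamma/\nu\to0$. Thus $n\nu/\log n\to\infty$. With probability tending to one, every such label occurs at most $(1+o(1))n\nu$ times.

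Given the labels, the $N$ groups of observations are independent experiments. After translation, an observation in group $j$ has density $r_{\sigma_j}$, where $r_\pm=a_\pm/\nu$ on marked outcomes and $r_\pm=(\vartheta-\pi_\pm(z))/\nu$ on unmarked ones. The ratio $r_+/r_-$ is bounded above and below. By \eqref{eq:dt} and subadditivity,
\[
\int\sd_t(\vartheta-\pi_+,\vartheta-\pi_-)\,dz\le\int\frac{4(\pi_++\pi_-)}\vartheta\,\sd_{1/2}(\pi_+,\pi_-)\,dz=o(\sD_{1/2}(\ba)).
\]
The quantity $\mathsf C$ of Lemma~\ref{lem:test}(ii) is therefore at most $(1+o(1))\sup_t\sD_t(\ba)/\nu$. By \eqref{eq:choice}, its product with the size of any group is at most $(1-\eta)\log N$ for large $n$. The lemma shows that the Bayes error for each sign is at least $N^{-1+\eta/2}$. By independence, the probability of recovering all the signs is at most
\[
(1-N^{-1+\eta/2})^N+o(1)\longrightarrow0 .
\]
Since $g_\eps(0)\ge\eps$, an estimator with error less than $\eps$ recovers $\sigma_j$ as the sign of $\hl-f_0$ at $x_j$, for every $j$. This proves the lower bound in probability, and hence in expectation.\qed

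\subsection{Proof of Corollary~\ref{cor:explicit}}\label{app:explicit}

(i) We have $g_0\in\cG(K)$, and $g^+\ge g_0$ for every $g\in\cG(K)$. For $p\ge2$, $g_0$ is therefore optimal in \eqref{eq:Igauss}.

For $p<2$, let $H(z)=2\int g_0(z,u)\,du$, the integral being over the planar factor of $K$, and let $c(t)=\inf_{0\le\rho<1}\sd_t(1,\rho)/(1-\rho)^{p'}$. For any pair in \eqref{eq:Ipoisson}, H\"older's inequality and $\beta_+\le1$ give
\[
H(z)\le\int\sum_km(a_+-a_-)_+\,du\le\Bigl(\int\sum_k(1-a_-/a_+)_+^{p'}a_+\,du\Bigr)^{1/p'}.
\]
Hence $\sD_t\ge c(t)\int H^{p'}$. Conversely, consider the pair
\[
m=\Bigl(\frac{1-\rho}{H(z)}\Bigr)^{p'-1},\qquad a_+=\frac{2g_0}{(1-\rho)m},\qquad a_-=\rho a_+,
\]
with zero rates where $H=0$. It is admissible and has $\sD_t=\sd_t(1,\rho)(1-\rho)^{-p'}\int H^{p'}$. By \eqref{eq:swap}, $I(K)=\sup_tc(t)\int H^{p'}$. In both cases, the radial symmetry of $g_0$ in each variable gives the stated factors.

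(ii) Here $V$ is constant. The function $j2^{d-j}$ has maximum $2^{d-1}$, and the smallest angle is $\pi/4$.

(iii) \emph{Bounds on $B$.} By the Brunn--Minkowski inequality, $u\mapsto\Leb(B(u,r)\cap\Om)^{1/2}$ is concave on $\Om$, so it is smallest at a vertex. At an acute vertex the area is at most $\pi r^2/8$. At the right-angled vertex it is $\pi r^2/4$ for $r\le L/\sqrt2$, at least $\pi L^2/8$ for $L/\sqrt2\le r\le L$, and $\Leb(\Om)$ for $r\ge L$. The minimum is thus at the origin.

Since $f_Q(v)\ge(f_Q(u)-L_H\norm{v-u}^s)_+$ and $\int f_Q\le M$, integration over level sets gives $f_Q\le B_0$. Put $f(u)=(B_0-L_H\norm u^s)_+$. As $m_w\ge M/2$, one cluster of mean mass $M/2$, located with density $f/M$, defines a law in $\cQ$ with intensity $f/2$. So $B_0/2\le B\le B_0$, and $V\le2MB$ everywhere.

\emph{The maximizing face.} By (i), we must maximize $(\dim F)2^{d-j}(2\pi/\theta)V_F$. If $F_U$ is an acute vertex, the coefficient of $V_F$ has maximum $2^{d+2}$, attained at $j=1$. For the right-angled vertex, a side and the whole triangle, the coefficients are $4j2^{d-j}$, $2(j+1)2^{d-j}$ and $(j+2)2^{d-j}$. All three are at most $2^{d+1}$. The maximum is therefore $2^{d+2}MB$, attained at an acute vertex. The lower bound uses Assumption~\ref{ass:jump} only at the maximizing face, and $m_w$ is continuous at this vertex.

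Thus $C_*^\gamma=2^{d+2}MB/(s\gamma I_0)$, with $s\gamma=2s+d+2$. The set $\{\norm z+\norm u\le1\}$ has volume $2\pi v_d/((d+1)(d+2))$, so
\[
I_0=\frac{2\pi v_d}{(d+1)(d+2)}\cdot\frac{s^2L_H^{-(d+2)/s}}{(d+2+s)(d+2+2s)}.
\]
This gives the formula for $C_*$.

\emph{Power weights.} It remains to realize $f$ by diagrams of mass exactly $M$. We use the perfect packing of decreasing densities, an idea from probabilistic bin packing \citep[see][]{loulou}. Let $\nu$ be the image of $(f/w)\,du$ under $w$. With $y(t)=(t/a)^{1/\tau}$, its density is
\[
t^{-1}y'(t)\int_0^{(L-y(t))_+}f(b,b+y(t))\,db .
\]
Each factor is nonincreasing. Hence $\nu$ is an integral of Lebesgue measures on intervals $(0,t_0)$ with $t_0\le M$.

Given $t_0$, choose $k\in\{2,4,8,\dots\}$ with $M/k<t_0\le2M/k$. The interval $(2M/k-t_0,t_0)$ is symmetric about $M/k$. For $t$ in it, $k/2$ copies of $t$ and $k/2$ copies of $2M/k-t$ sum to $M$. Repeat on $(0,2M/k-t_0)$. Since $k$ at least doubles each time, this exhausts $(0,t_0)$ up to a null set.

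Thus $\nu$ is an integral of counting measures of multisets with sum $M$. The mixing measure is a probability because $\int t\,d\nu=M$. Draw such a multiset, and give each element $t$ a location drawn from the conditional law of $f\,du/M$ given $w=t$. The resulting diagram has mass $M$ and intensity $f$, so $B=B_0$.\qed

\subsection{Proof of Proposition~\ref{prop:noadapt}}\label{app:noadapt}

Choose an interior point $x_0=(z_0,u_0)$ of $\cX$ and a smooth $f\ge0$, supported in $\{0<w<M\}$, with $f(u_0)>0$. Scale $f$ so that $\int f\le M/4$ and its seminorms for both classes are at most $1/2$. Take a smooth compactly supported $g\ge0$ with $g(0)=1$ and seminorm at most $1/2$ for the indices $\mathbf s$. Put $G=g_\eps(\cdot-x_0)$, rescaled according to $\mathbf s$.

Under $P_0$, given $Z=z$, the diagram is one cluster of mean mass $M/2$ located with subprobability density $2(f-G(z,\cdot))/M$, and is empty otherwise. For small $\eps$, $P_0\in\cP(\mathbf s,\infty)$.

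Obtain $P_1$ by moving probability from the empty outcome to one cluster of mean mass $T=c_1(\eps h_U^2)^{1-p'}$, located with density $G(z,\cdot)/T$. The intensity of $P_1$ is $f$. Its conditional moment is at most $M^p/2+C\eps h_U^2T^{p-1}$, which is at most $M^p$ for small $c_1$. So $P_1\in\cP(\mathbf s',p)$.

The total variation distance between $P_0$ and $P_1$ is at most $\int G/T\le C\eps^{\gamma_*}$, while the intensities differ by $\eps$ at $x_0$. Choose $\eps$ with $nC\eps^{\gamma_*}=1/3$. Every test between the two product laws then has errors summing to at least $2/3$. Hence every estimator has error at least $\eps/2$ with probability at least $1/3$ under one of them.\qed

\end{document}
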